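\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Recovery of semilinear terms by the maximum principle]{Recovery of nonlinear terms for reaction diffusion equations by the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the determination of a semilinear term $F(t,x,u)$ in a parabolic equation from lateral boundary measurements of solutions that vanish at the initial time. We give a short, self-contained proof of the uniqueness theorem of Kian and Uhlmann, using only the weak maximum principle, the divergence theorem and the injectivity of the Fourier transform. The proof applies to $\mathcal C^1$ terms and needs only a one-sided growth bound in place of their concavity condition. It also yields their logarithmic stability estimate, with an explicit exponent. Our approach rests on a linear barrier, which controls the response of the nonlinear equation to exponential boundary inputs.
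\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Fix $T>0$, $\alpha\in(0,1)$ and a bounded connected domain $\Omega\subset\R^n$, $n\geq2$, of class $\mathcal C^{2+\alpha}$, with outward unit normal $\nu$. We study the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
\partial_tu-\Delta u+F(t,x,u)=0&\mbox{in }(0,T)\times\Omega,\\
u=g&\mbox{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=0&\mbox{in }\Omega.
\end{array}\right.
\end{equation}
The inverse problem is to find $F$ from the Dirichlet-to-Neumann (DN) map $g\mapsto\partial_\nu u$. Kian and Uhlmann \cite{KU} proved uniqueness and stability for this problem. Our purpose is to give an elementary proof of both results.

\subsection{Motivations}
In models of heat conduction, chemical kinetics or population growth, $F$ is the reaction law. Usually one can act on the medium only through its boundary, and cannot prescribe its initial state. It is then natural to ask which inputs reveal $F$, and which property of the equation lets them do so. In the proof below the inputs are explicit, and the property is the comparison principle.

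\subsection{Known results}
Isakov \cite{I2} recovered terms $F(x,u)$ by linearizing the equation and applying his completeness theorem \cite{I1}, which extends the method of Sylvester and Uhlmann \cite{SU}. His data include varying initial states and final time observations. Choulli and Kian \cite{CK} removed the final time observations and proved stability. Kian and Uhlmann \cite{KU} then treated terms $F(t,x,u)$ with the initial state fixed at zero. The later works \cite{KLL,FKU} concern terms that are analytic in $u$, with gauge invariance or partial data, and refer to \cite{KU} as the most complete result for the present problem. For elliptic equations we mention \cite{IS,JNS}.

The proof in \cite{KU} has three steps. First, the solution is differentiated with respect to $g$ in H\"older spaces, and the potential of the linearized equation is recovered by \cite[Theorem 1.1]{CK}. That theorem rests on a Carleman estimate and on a construction by duality of special solutions of the equation and of its adjoint. Second, an integration along the ray $g=\lambda\chi$ recovers the nonlinear solutions themselves. Third, the range of these solutions is estimated by a second linearization, the Harnack inequality and unique continuation.

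\subsection{Preliminary properties}
We keep the framework of \cite{KU}. Denote by $\mathcal H_0$ the space of all
$$g\in\mathcal C([0,T];\mathcal C^{2+\alpha}(\partial\Omega))\cap\mathcal C^{1+\alpha/2}([0,T];\mathcal C(\partial\Omega))$$
with $g(0,\cdot)=\partial_tg(0,\cdot)=0$, normed by the sum of the two norms. Two functions $M:\R_+\to\R_+$ and $T_1:\R_+\to(0,T]$ are given. A real function $F\in\mathcal C^1([0,T]\times\overline\Omega\times\R)$ belongs to the class $\mathcal A$ if it has the following property.

\smallskip
\noindent(H) Whenever $r>0$ and $\norm{g}_{\mathcal H_0}\leq r$, problem \eqref{eq1} has exactly one solution in
$$\mathcal C([0,T_1(r)];\mathcal C^{2+\alpha}(\overline\Omega))\cap\mathcal C^{1+\alpha/2}([0,T_1(r)];\mathcal C(\overline\Omega)),$$
and the norm of this solution is at most $M(r)$.

\smallskip
\noindent Sufficient conditions for (H) are discussed in \cite[Section 1.4]{KU}.

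\subsection{Main results}
Fix $r>0$ and $\epsilon\in(0,1)$, and write
$$T_*=T_1(r+\epsilon),\quad M_*=M(r+\epsilon),\quad Q=(0,T_*)\times\Omega,\quad\Sigma=(0,T_*)\times\partial\Omega.$$
Fix also $\delta_1\in(0,T_*)$, $\delta_2>0$ and a non-negative $\chi\in\mathcal H_0$ such that $\norm{\chi}_{\mathcal H_0}\leq1$ and $\chi=\delta_2$ on $[\delta_1,T]\times\partial\Omega$. The cut-off functions of \cite{KU} are of this kind. For $F\in\mathcal A$, $\abs\lambda\leq r$ and $\norm{h}_{\mathcal H_0}\leq\epsilon$, we set
$$\mathcal N_{\lambda,r,F}(h)=\partial_\nu u|_\Sigma\in L^2(\Sigma),$$
where $u$ solves \eqref{eq1} on $Q$ with $g=\lambda\chi+h$.

\begin{theorem}\label{t1}
Let $F_1,F_2\in\mathcal A$ and $m\geq0$. Assume that, for all $(t,x,u)\in(0,T)\times\Omega\times\R$,
\begin{equation}\label{zero}
F_1(t,x,0)=F_2(t,x,0)=0,
\end{equation}
\begin{equation}\label{growth}
uF_1(t,x,u)\leq mu^2.
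\end{equation}
There is a constant $a>0$, depending only on $\Omega$, $T$, $\delta_1$, $\chi$ and $m$, such that
\begin{equation}\label{data}
\mathcal N_{\lambda,r,F_1}=\mathcal N_{\lambda,r,F_2},\quad\lambda\in(-r,r),
\end{equation}
implies $F_1=F_2$ on $[\delta_1,T_*]\times\overline\Omega\times[-ar,ar]$.
\end{theorem}

To state the stability result, put $D_\lambda=\mathcal N_{\lambda,r,F_1}-\mathcal N_{\lambda,r,F_2}$. For real functions $h,k\in\mathcal C_0^\infty((0,T_*)\times\R^n)$, which we identify with their lateral traces, let
$$J_\lambda(h,k)=\limsup_{\eta\to0^+}\abs{\int_\Sigma\frac{D_\lambda(\eta h)-D_\lambda(0)}{\eta}\,k}.$$
As in \cite{KU}, $\norm{h}_{\mathcal K_0}$ is the norm in $L^2(0,T_*;H^1(\Omega))\cap H^1(0,T_*;H^{-1}(\Omega))$ of the solution of the heat equation that equals $h$ on $\Sigma$ and vanishes at $t=0$. The norm $\norm{k}_{\mathcal K_{T_*}}$ is defined in the same way from the backward heat equation, with zero data at $t=T_*$. Let $\gamma_\lambda\in[0,\infty]$ be the least constant such that, for all such $h$ and $k$,
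$$J_\lambda(h,k)\leq\gamma_\lambda\norm{h}_{\mathcal K_0}\norm{k}_{\mathcal K_{T_*}}.$$
If the DN maps are differentiable at $0$, as they are in \cite{KU}, then
\begin{equation}\label{gam}
\gamma_\lambda\leq\norm{\mathcal N'_{\lambda,r,F_1}(0)-\mathcal N'_{\lambda,r,F_2}(0)}_{\mathcal B(\mathcal K_0;\mathcal K_{T_*}^*)}.
\end{equation}

\begin{theorem}\label{t2}
Let $F_1,F_2\in\mathcal A$ satisfy \eqref{zero}, \eqref{growth} and
\begin{equation}\label{lip}
\norm{\partial_uF_j}_{W^{1,\infty}((0,T)\times\Omega\times(-M_*,M_*))}\leq N,\quad j=1,2.
\end{equation}
Then, with the constant $a$ of Theorem \ref{t1},
\begin{equation}\label{stab}
\sup_{[\delta_1,T_*]\times\overline\Omega\times[-ar,ar]}\abs{F_1-F_2}\leq C\sup_{\abs\lambda<r}\left(\ln(3+\gamma_\lambda^{-1})\right)^{-\frac1{2n+12}},
\end{equation}
where $C$ depends only on $\Omega$, $T$, $T_*$, $r$, $M_*$ and $N$. A term with $\gamma_\lambda=0$ is read as $0$.
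\end{theorem}

\subsection{Comments about our results}
These statements contain Theorems 1.1 and 1.2 of \cite{KU}. There, the $F_j$ are $\mathcal C^4$ in $u$ and satisfy \eqref{zero}, together with
$$u\,\partial_u^2F_1(t,x,u)\leq0,\qquad\partial_uF_j(t,x,0)\leq q(t,x)$$
for some $q\in W^{1,\infty}((0,T)\times\Omega)$. The first inequality shows that $\partial_uF_1(t,x,\cdot)$ is largest at $u=0$. Hence
$$uF_1(t,x,u)=u^2\int_0^1\partial_uF_1(t,x,\tau u)\,d\tau\leq q(t,x)u^2,$$
and \eqref{growth} holds with $m=\norm q_{L^\infty}$. For stability, \cite{KU} assumes that the $W^{1,\infty}((0,T)\times\Omega)$ norms of $\partial_u^iF_j(\cdot,u)$, $i\leq2$, are bounded by $\kappa(\abs u)$ with $\kappa$ non-decreasing. We may then take $m=\kappa(0)$ and $N$ a fixed multiple of $\kappa(M_*)$. Since the right side of \eqref{stab} increases with $\gamma_\lambda$, the estimate of \cite{KU} follows from \eqref{gam}. The particular values of $a$ given in \cite{KU} are also admissible, as we explain after Lemma \ref{l4}.

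We follow the three steps of \cite{KU}, but carry out each of them by the weak maximum principle. The main point is that conjugation by $e^{\rho^2t+\rho\omega\cdot x}$ adds to the heat operator only the drift $-2\rho\,\omega\cdot\nabla$. The maximum principle is preserved, and a linear barrier gains a factor $1/\rho$ in the supremum norm. This estimate applies directly to the difference of two solutions supplied by (H). So we neither differentiate the solution map in a function space nor construct special solutions, and we need no adjoint problem. For the third step, one comparison with the heat kernel suffices.

Several ingredients are borrowed. Linearization goes back to \cite{I2}, and the integration along a path of boundary data appears already in \cite{IS}. The phase $\rho^2t+\rho\omega\cdot x$, with amplitudes oscillating orthogonally to $\omega$, is that of \cite{CK}, whose $L^2$ method also covers partial data. Feizmohammadi \cite{Fe} showed that the $L^2$ bounds for such weights follow from energy estimates. Linear barriers are standard for convection dominated equations (see \cite{RST}), although we are not aware of an earlier use of them in this inverse problem. The balancing of parameters in Section 3 is in the manner of Alessandrini \cite{Al}.

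\subsection{Outline}
Section 2 contains the whole proof of Theorem \ref{t1}. In Section 3 we derive Theorem \ref{t2} from the same lemmas.

\section{The uniqueness result}

We write $L=\partial_t-\Delta$, $\Gamma=\overline\Sigma\cup(\{0\}\times\overline\Omega)$, and $\norm\cdot$ for the supremum norm on $\overline Q$. Let $K$ be the maximum of $\abs{\partial_uF_1}$ and $\abs{\partial_uF_2}$ on $[0,T]\times\overline\Omega\times[-M_*,M_*]$. In this section, $C$ denotes constants depending only on $\Omega$, $T$ and $K$. We start with the maximum principle.

\begin{lem}\label{l1}
Let $P=L-2\rho\,\omega\cdot\nabla+c$, where $\rho\geq0$, $\omega\in\mathbb S^{n-1}$, and $c\in\mathcal C(\overline Q)$ satisfies $\norm c\leq K$. Let $z$, $\partial_tz$, $\nabla z$ and $\nabla^2z$ be continuous on $\overline Q$.
\begin{enumerate}
\item[(i)] If $Pz\geq0$ in $Q$ and $z\geq0$ on $\Gamma$, then $z\geq0$ in $\overline Q$.
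\item[(ii)] We have $\displaystyle\norm z\leq C\Big(\sup_\Gamma\abs z+\frac{\norm{Pz}}{1+\rho}\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $y=e^{-(K+1)t}z$ has a negative minimum. It is attained in $(0,T_*]\times\Omega$, at a point where $\partial_ty\leq0$, $\nabla y=0$ and $\Delta y\geq0$. There $e^{-(K+1)t}Pz\leq(K+1+c)y<0$, which is impossible.

(ii) Let $R=\max_{\overline\Omega}\abs x$ and
$$Z=e^{Kt}\Big(\sup_\Gamma\abs z+\frac{t+R-\omega\cdot x}{1+2\rho}\,\norm{Pz}\Big).$$
Then $Z\geq\sup_\Gamma\abs z$ and $PZ=e^{Kt}\norm{Pz}+(K+c)Z\geq\norm{Pz}$. Applying (i) to $Z\pm z$ gives $\abs z\leq Z$.
\end{proof}

\subsection{Linearization of the inverse problem}
Let $v$ and $\tilde v$ solve \eqref{eq1} with $F=F_j$ and with data $g$ and $\tilde g$ of norm at most $r+\epsilon$. Subtracting the equations, we get
\begin{equation}\label{diff}
(L+W_j)(\tilde v-v)=0,\qquad W_j=\int_0^1\partial_uF_j\big(\cdot,v+\tau(\tilde v-v)\big)\,d\tau.
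\end{equation}
By (H) we have $\norm{W_j}\leq K$. Lemma \ref{l1} with $\rho=0$ and the uniform continuity of $\partial_uF_j$ on compact sets give
\begin{equation}\label{cont}
\norm{\tilde v-v}\leq C\sup_\Sigma\abs{\tilde g-g},\qquad\norm{W_j-\partial_uF_j(\cdot,v)}\to0\ \mbox{ as }\tilde g\to g.
\end{equation}

For $\abs\lambda\leq r$, let $v_{j,\lambda}$ be the solution with $F=F_j$ and $g=\lambda\chi$, and put $V_{j,\lambda}=\partial_uF_j(\cdot,v_{j,\lambda})$. Condition \eqref{zero} gives $v_{j,0}=0$. We first show that the data determine $V_{j,\lambda}$.

\begin{lem}\label{l2}
Let $\abs\lambda<r$. If $D_\lambda=0$, then $V_{1,\lambda}=V_{2,\lambda}$.
\end{lem}

\begin{proof}
The hypothesis $D_\lambda=0$ is used only in the last paragraph. Take a real $\theta\in\mathcal C_0^\infty((0,T_*))$, $\xi\in\R^n$, $\beta\in\R$ and $\rho>0$. As $n\geq2$, there is a unit vector $\omega$ orthogonal to $\xi$. Set
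\begin{equation}\label{hk}
\varphi=\rho^2t+\rho\,\omega\cdot x,\quad A=\theta(t)\cos(\xi\cdot x+\beta),\quad h=e^\varphi A,\quad k=e^{-\varphi}\theta.
\end{equation}
For small $\eta>0$ we have $\norm{\eta h}_{\mathcal H_0}\leq\epsilon$. Let $u_j$ be the solution with $F=F_j$ and $g=\lambda\chi+\eta h$, and put
$$z_j=\eta^{-1}e^{-\varphi}(u_j-v_{j,\lambda}).$$
Since $e^{-\varphi}Le^\varphi=L-2\rho\,\omega\cdot\nabla$, equation \eqref{diff} becomes
\begin{equation}\label{zj}
(L-2\rho\,\omega\cdot\nabla+W_j)z_j=0\ \mbox{ in }Q,\qquad z_j=A\ \mbox{ on }\Gamma.
\end{equation}
Because $\omega\cdot\nabla A=0$, this operator sends $z_j-A$ to $-(L+W_j)A$. Lemma \ref{l1}(ii) therefore gives
\begin{equation}\label{rem}
\norm{z_j-A}\leq C\rho^{-1}(1+\abs\xi^2)\norm\theta_{\mathcal C^1}.
\end{equation}

Now subtract the two equations \eqref{zj}, multiply by $\theta(t)$ and integrate over $Q$. The drift term integrates to zero, since $z_1=z_2$ on $\Sigma$. We are left with
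$$\int_Q\theta\,(W_1z_1-W_2z_2)=\int_Q\theta'(z_1-z_2)+\int_\Sigma\theta\,\partial_\nu(z_1-z_2).$$
On $\Sigma$ we have $\theta\,\partial_\nu(z_1-z_2)=\eta^{-1}(D_\lambda(\eta h)-D_\lambda(0))k$. In the integrals over $Q$ we replace $z_1$ and $z_2$ by $A$, with the error \eqref{rem}. We then let $\eta\to0$, so that $W_j\to V_{j,\lambda}$ by \eqref{cont}. This yields
\begin{equation}\label{key}
\abs{\int_Q(V_{1,\lambda}-V_{2,\lambda})\,\theta^2\cos(\xi\cdot x+\beta)}\leq\frac C\rho(1+\abs\xi^2)\norm\theta_{\mathcal C^1}^2+J_\lambda(h,k).
\end{equation}

If $D_\lambda=0$, the last term vanishes, and letting $\rho\to\infty$ shows that the left side is zero. As $\theta$ and $\beta$ are arbitrary,
$$\int_\Omega(V_{1,\lambda}-V_{2,\lambda})(t,x)\,e^{i\xi\cdot x}\,dx=0,\quad t\in(0,T_*),\ \xi\in\R^n.$$
The injectivity of the Fourier transform gives $V_{1,\lambda}=V_{2,\lambda}$.
\end{proof}

The potentials in turn determine the solutions.

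\begin{lem}\label{l3}
We have $\displaystyle\sup_{\abs\lambda\leq r}\norm{v_{1,\lambda}-v_{2,\lambda}}\leq Cr\sup_{\abs\lambda<r}\norm{V_{1,\lambda}-V_{2,\lambda}}$.
\end{lem}

\begin{proof}
For $\mu\neq\lambda$ in $[-r,r]$, let $p_j=(v_{j,\mu}-v_{j,\lambda})/(\mu-\lambda)$. By \eqref{diff} and \eqref{cont}, $(L+W_j)p_j=0$ and $\norm{p_j}\leq C$. The difference $p_1-p_2$ vanishes on $\Gamma$ and solves
$$(L+W_1)(p_1-p_2)=(W_2-W_1)p_2.$$
Hence $\norm{p_1-p_2}\leq C\norm{W_1-W_2}$ by Lemma \ref{l1}(ii), and $W_j\to V_{j,\lambda}$ as $\mu\to\lambda$. So, for fixed $(t,x)$, the Lipschitz function $\lambda\mapsto(v_{1,\lambda}-v_{2,\lambda})(t,x)$ has derivative bounded by $C\norm{V_{1,\lambda}-V_{2,\lambda}}$ almost everywhere. It vanishes at $\lambda=0$, and the claim follows by integration.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t1}}
It remains to see which values the solutions take.

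\begin{lem}\label{l4}
There is $a>0$, depending only on $\Omega$, $T$, $\delta_1$, $\chi$ and $m$, with the following property. For $(t,x)\in[\delta_1,T_*]\times\overline\Omega$ and $\abs s\leq ar$, there is $\lambda$ with $\abs\lambda\leq\abs s/a$ and $v_{1,\lambda}(t,x)=s$.
\end{lem}

\begin{proof}
Choose $x_0\notin\overline\Omega$, and $t_0\in(0,\delta_1)$ such that $\chi\geq\delta_2/2$ on $[t_0,T]\times\partial\Omega$. Put $w=0$ for $t\leq t_0$ and
$$w(t,x)=c_0\,e^{-mt}(t-t_0)^{-n/2}\exp\Big(-\frac{\abs{x-x_0}^2}{4(t-t_0)}\Big),\quad t>t_0.$$
On $[0,T]\times\overline\Omega$ this function is smooth, non-negative and solves $(L+m)w=0$. We fix $c_0>0$ so that its maximum there is $\delta_2/2$, and we set $a=\min_{[\delta_1,T]\times\overline\Omega}w>0$.

Let $0<\abs\lambda\leq r$ and $p=v_{1,\lambda}/\lambda$, so that $p\geq w$ on $\Gamma$. Applying \eqref{diff} with $v=0$ gives $(L+W_1)p=0$. Here $W_1$ equals $F_1(\cdot,v_{1,\lambda})/v_{1,\lambda}$ where $v_{1,\lambda}\neq0$, and $\partial_uF_1(\cdot,0)$ elsewhere. Thus $W_1\leq m$ by \eqref{growth}, and
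$$(L+W_1)(p-w)=(m-W_1)w\geq0.$$
By Lemma \ref{l1}(i), $p\geq w$. In particular $v_{1,\lambda}(t,x)/\lambda\geq a$ for $t\geq\delta_1$. Since $v_{1,\lambda}(t,x)$ is continuous in $\lambda$ and $v_{1,0}=0$, the intermediate value theorem concludes the proof.
\end{proof}

Under the hypotheses of \cite{KU} we have $W_1\leq q$. The same comparison then applies to the non-negative solution of $(L+q)w=0$ with boundary value $\chi$ and zero initial value. So $a$ may also be taken to be the infimum of this solution on $(\delta_1,T)\times\Omega$, which is the constant given in \cite{KU}.

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{data} and Lemmas \ref{l2} and \ref{l3}, $v_{1,\lambda}=v_{2,\lambda}$ for $\abs\lambda\leq r$. The equations then give
$$F_1(\cdot,v_{1,\lambda})=-Lv_{1,\lambda}=F_2(\cdot,v_{1,\lambda})\quad\mbox{on }\overline Q.$$
By Lemma \ref{l4}, at each point of $[\delta_1,T_*]\times\overline\Omega$ the values of $v_{1,\lambda}$ cover $[-ar,ar]$.
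\end{proof}

\section{Stable recovery of the semilinear term}

We now assume \eqref{lip}, so that $K\leq N$, and we let $C$ depend on the quantities listed in Theorem \ref{t2}. Lemmas \ref{l3} and \ref{l4} are already quantitative. Only Lemma \ref{l2} has to be refined.

\begin{lem}\label{l5}
Let $\abs\lambda<r$ and $\ell=\ln(3+\gamma_\lambda^{-1})$. Then
$$\norm{V_{1,\lambda}-V_{2,\lambda}}\leq C\ell^{-\frac1{2n+12}}.$$
\end{lem}

\begin{proof}
By \eqref{lip} and (H), the function $V=V_{1,\lambda}-V_{2,\lambda}$ and its Lipschitz constant on $\overline Q$ are bounded by $C$. This settles the case $\gamma_\lambda>1$. If $\gamma_\lambda=0$, then \eqref{key} gives $V=0$ as before. So assume that $0<\gamma_\lambda\leq1$, which implies $\gamma_\lambda\leq4e^{-\ell}$.

We use the energy estimate for the heat equation \cite[Chapter 3]{LM}: the solution of $Ly=f$ with zero data on $\Gamma$ satisfies
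$$\norm y_{L^2(0,T_*;H^1(\Omega))}+\norm y_{H^1(0,T_*;H^{-1}(\Omega))}\leq C\norm f_{L^2(0,T_*;H^{-1}(\Omega))}.$$
For $f=-Lh$, the function $y+h$ solves the heat equation with boundary value $h$, so $\norm h_{\mathcal K_0}\leq C\norm h_{H^1(Q)}$. Reversing time gives $\norm k_{\mathcal K_{T_*}}\leq C\norm k_{H^1(Q)}$. For the functions \eqref{hk} and all $\rho>0$, we deduce that
$$J_\lambda(h,k)\leq C\gamma_\lambda e^{C_1\rho^2}(1+\abs\xi^2)\norm\theta_{\mathcal C^1}^2,$$
with $C_1>0$ depending only on $\Omega$ and $T$. Taking $\rho^2=\ell/(2C_1)$ and $\beta\in\{0,\pi/2\}$ in \eqref{key}, we obtain
\begin{equation}\label{four}
\abs{\int_QV\theta^2e^{i\xi\cdot x}}\leq C\ell^{-1/2}(1+\abs\xi^2)\norm\theta_{\mathcal C^1}^2,\quad\xi\in\R^n.
\end{equation}

Being of class $\mathcal C^2$, the domain $\Omega$ satisfies a uniform interior ball condition. So there is $\sigma_0\in(0,1]$, depending only on $\Omega$ and $T_*$, such that for $0<\sigma\leq\sigma_0$ each point $X\in\overline Q$ lies in the closure of a cylinder $(t_1-\sigma,t_1+\sigma)\times B(x_1,\sigma)\subset Q$. Fix non-negative functions $\theta_0\in\mathcal C_0^\infty((-1,1))$ and $\zeta_0\in\mathcal C_0^\infty(B(0,1))$ with $\int\theta_0^2=\int\zeta_0=1$, and put
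$$\theta(t)=\sigma^{-1/2}\theta_0\Big(\frac{t-t_1}\sigma\Big),\qquad\zeta(x)=\sigma^{-n}\zeta_0\Big(\frac{x-x_1}\sigma\Big).$$
Then $\theta^2\zeta$ is a probability density supported in the cylinder, and
$$\norm\theta_{\mathcal C^1}^2\leq C\sigma^{-3},\qquad\int_{\R^n}(1+\abs\xi^2)\,|\widehat\zeta(\xi)|\,d\xi\leq C\sigma^{-n-2}.$$
The Lipschitz bound on $V$, the Fourier inversion formula for $\zeta$ and \eqref{four} give
$$\abs{V(X)}\leq C\sigma+\abs{\int_QV\theta^2\zeta}\leq C\sigma+C\sigma^{-n-5}\ell^{-1/2}.$$
As $\ell>1$, we may choose $\sigma=\sigma_0\ell^{-1/(2n+12)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\Phi$ be the supremum on the right side of \eqref{stab}. Lemmas \ref{l5} and \ref{l3} give
$$\norm{V_{1,\lambda}-V_{2,\lambda}}+\norm{v_{1,\lambda}-v_{2,\lambda}}\leq C\Phi,\quad\abs\lambda<r.$$
Let $(t,x)\in[\delta_1,T_*]\times\overline\Omega$ and $\abs s<ar$. By Lemma \ref{l4}, $s=v_{1,\lambda}(t,x)$ for some $\abs\lambda<r$, and in particular $\abs s\leq M_*$. Using \eqref{lip}, we find
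$$\abs{\partial_uF_1(t,x,s)-\partial_uF_2(t,x,s)}\leq\norm{V_{1,\lambda}-V_{2,\lambda}}+N\norm{v_{1,\lambda}-v_{2,\lambda}}\leq C\Phi.$$
Integrating in $s$ from $0$ and using \eqref{zero}, we obtain \eqref{stab}.
\end{proof}

\end{document}
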